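\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Linear instability of bounded solutions of the NLS equation]{Linear instability of bounded solutions of the focusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the focusing nonlinear Schr\"odinger equation linearized at an arbitrary solution with bounded derivatives. The fundamental solution is the integral, over one line in the spectral plane, of the squared entries of the transfer matrix of the Lax system. Squared solutions of the Lax system are therefore complete, with no assumption on decay, periodicity, or the Lax spectrum. We deduce that the growth rate of localized perturbations never exceeds the upper mean intensity of the wave. For every ergodic wave field with bounded derivatives, we determine the rate exactly from two Lyapunov exponents of the Lax system. It equals the mean intensity only for plane waves, and it vanishes for a soliton gas of positive density that we construct.
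\end{abstract}

\maketitle

\section{Introduction}

The focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iu_t+\tfrac12u_{xx}+|u|^2u=0,\qquad (x,t)\in\R^2,
\end{equation}
is the standard model for modulational instability and rogue waves. The solutions that matter in this context do not decay in $x$. They include:
\begin{itemize}
\item the plane wave $e^{it}$ and, on its background, the Akhmediev breather (AB), the Kuznetsov--Ma breather (KMB), and the Peregrine rogue wave \cite{AEK,Kuz,Ma,Per};
\item periodic, double-periodic, and quasi-periodic waves;
\item soliton and breather gases, which are used to describe integrable turbulence \cite{ET}.
\end{itemize}
Their linear instability is governed by the equation
\begin{equation}\label{lin}
iv_t+\tfrac12v_{xx}+2|u|^2v+u^2\bar v=0,
\end{equation}
whose coefficients depend on both variables.

The main tool for \eqref{lin} is the fact that squares of solutions of the Lax system solve it. Unstable modes are found by scanning the Lax spectrum. To conclude that no faster mode exists, one has to know that these squares are complete. For decaying $u$, completeness goes back to Kaup \cite{Kaup}; see also \cite{Yang}. For localized perturbations of the plane wave, a representation of the solutions of \eqref{lin} was derived in \cite[Section 3.4]{BM}. For elliptic waves, the stability spectrum was found in \cite{DS}, and the instability rates of double-periodic waves were computed numerically in \cite{Pel}. A recent completeness proof for periodic waves of the Benjamin--Ono equation is in \cite{CGP}. Each of these works relies on the spectral theory of a particular background.

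Completeness is not a formality. The periodic squared eigenfunctions used in \cite{CS} suggested that AB can be stable, until two growing modes missing from that set were found in \cite{GS}. Haragus and Pelinovsky \cite{HP} then classified the solutions of \eqref{lin} generated by the Lax spectra of AB and KMB, and named completeness as the main open problem. We know of no completeness theorem, and no formula for the instability rate, for a general non-decaying solution.

This paper has two aims. The first is to prove completeness for all bounded solutions at once. Let $\Phi(x,t;y,s;\lambda)$ be the matrix solution of the Lax system which equals the identity at $(y,s)$. Theorem~\ref{t1} shows that the fundamental solution of \eqref{lin} is given by
\begin{equation}\label{G}
G_k(x,t;y,s)=\frac1{\pi i}\int_{\im\lambda=\frac{x-y}{2(t-s)}}\Phi_{1k}(x,t;y,s;\lambda)^2\,d\lambda,\qquad k=1,2.
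\end{equation}
The integrand is entire. Eigenvalues, their multiplicities, and spectral singularities do not appear.

The second aim is to extract the instability rate from \eqref{G}. The energy estimate bounds this rate by $\sup|u|^2$. Theorem~\ref{t2} replaces the supremum by the upper mean intensity, which is sharp. For ergodic wave fields, Theorem~\ref{t3} gives the exact rate
\begin{equation}\label{rate}
\Lambda=2\sup\{\delta(\lambda):\ \gamma(\lambda)=0\},
\end{equation}
where $\gamma$ and $\delta$ are the Lyapunov exponents of the Lax system in $x$ and in $t$. Thus only the part of the Lax spectrum where $\gamma$ vanishes can produce exponential growth. Theorem~\ref{t4} shows that $\Lambda=0$ does occur for a field of positive intensity.

Section~\ref{s2} contains estimates for the Lax system. Formula \eqref{G} is proved in Section~\ref{s3}, where it is also applied to breathers. Ergodic fields are treated in Section~\ref{s4} and the soliton gas in Section~\ref{s5}. Section~\ref{s6} lists the questions that remain open.

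\section{Preliminaries}\label{s2}

By a \emph{bounded solution} we mean a smooth solution of \eqref{nls} with $|\partial_x^ku|\le M_k$ on $\R^2$ for every $k\ge0$. Constants $C$ may depend on finitely many $M_k$, but not on points of $\R^2$. For such $u$, equation \eqref{lin} is well posed in $L^2(\R)$ and in the Schwartz class, and $\|v(t)\|_{L^2}\le e^{M_0^2|t-s|}\|v(s)\|_{L^2}$.

\subsection{Lax system}

Equation \eqref{nls} is the compatibility condition for the system \cite{ZS}
\begin{equation}\label{lax}
\varphi_x=U\varphi,\qquad \varphi_t=V\varphi,
\end{equation}
where $\sigma_3=\operatorname{diag}(1,-1)$ and
\[
U=\lambda\sigma_3+Q,\qquad
V=i\lambda U+\frac i2\begin{pmatrix}|u|^2&u_x\\ \bar u_x&-|u|^2\end{pmatrix},\qquad
Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}.
\]
If $\varphi$ is a solution for $\lambda$, then $(-\bar\varphi_2,\bar\varphi_1)^T$ is a solution for $-\bar\lambda$. Moreover, $(v,w)=(\varphi_1^2,-\varphi_2^2)$ solves the complex form of \eqref{lin},
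\begin{equation}\label{sys}
\begin{aligned}
iv_t+\tfrac12v_{xx}+2|u|^2v+u^2w&=0,\\
-iw_t+\tfrac12w_{xx}+2|u|^2w+\bar u^2v&=0;
\end{aligned}
\end{equation}
see \cite[Proposition 1]{HP}. By polarization, so does $(\varphi_1\psi_1,-\varphi_2\psi_2)$ for two solutions with the same $\lambda$.

For $z=(x,t)$ and $z'=(y,s)$, let $\Phi(z,z';\lambda)$ be the matrix solution of \eqref{lax} with $\Phi(z',z';\lambda)=I$. It is entire in $\lambda$ and $\det\Phi=1$, so that $\|\Phi\|\ge1$. For $t>s$ we use the notation
\[
\lambda=a+ib,\quad X=x-y,\quad T=t-s,\quad c=X/T,
\]
and
\begin{equation}\label{theta}
\theta=\lambda X+i\lambda^2T=iT\Bigl(\lambda-\frac{ic}2\Bigr)^2+\frac{iX^2}{4T}.
\end{equation}
If $u=0$, then $\Phi=e^{\theta\sigma_3}$.

\subsection{Growth along rays}

For a nonzero solution $\varphi$ of \eqref{lax}, set
\[
f=\log|\varphi|,\qquad n=\frac{|\varphi_1|^2-|\varphi_2|^2}{|\varphi|^2},\qquad \zeta=\frac{2\bar\varphi_1\varphi_2}{|\varphi|^2}.
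\]
Then $n^2+|\zeta|^2=1$, and differentiation gives
\begin{equation}\label{spin}
\begin{aligned}
f_x&=an,& f_t+2bf_x&=-a\im(u\zeta),\\
n_x&=2a|\zeta|^2+2\re(u\zeta),\qquad& \zeta_x&=-2ib\zeta-2\bar un-2an\zeta .
\end{aligned}
\end{equation}
In particular, $|f_x|\le|a|$ whatever the size of $u$. The first three identities combine into a heat equation with drift:
\begin{equation}\label{heat}
f_t+2bf_x-\tfrac12f_{xx}=\tfrac12|u|^2-\tfrac12\bigl|u+(1+i)a\bar\zeta\bigr|^2 .
\end{equation}
Let $h_\tau(\xi)=(2\pi\tau)^{-1/2}e^{-\xi^2/2\tau}$ and
\[
E(z,z')=\int_s^t\bigl(h_{t-\tau}*|u(\cdot,\tau)|^2\bigr)\bigl(y+c(\tau-s)\bigr)\,d\tau .
\]

\begin{lemma}\label{l-ray}
Let $\im\lambda=c/2$ and $A\ge1$. Then $\Phi=\Phi(z,z';\lambda)$ satisfies:
\begin{enumerate}
\item $\|\Phi\|^2\le\exp\bigl(2|a|\sqrt T+E(z,z')\bigr)$;
\item $\|\Phi\|\le\exp\bigl(2A+CA^2T/|c|\bigr)$ if $|a|\le A$ and $c\ne0$;
\item $\|\Phi-e^{\theta\sigma_3}\|\le C_A\bigl(T+(1+|c|)^{-1}\bigr)$ if $|a|\le A$ and $T\le1$.
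\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(\xi,\tau)=f(\xi+y+c(\tau-s),\tau)$. By \eqref{heat}, $g_\tau-\frac12g_{\xi\xi}\le\frac12|u|^2$, and $g_\xi$, $g_{\xi\xi}$, $g_\tau$ are bounded. Duhamel's formula gives
\[
g(0,t)\le(h_T*g(\cdot,s))(0)+\tfrac12E\le g(0,s)+|a|\sqrt T+\tfrac12E.
\]
This holds for every $\varphi$, which proves (1).

The last identity in \eqref{spin} gives $\partial_x\re(u\zeta)=c\im(u\zeta)+O(A)$. Therefore
\[
g_\tau=-\frac ac\,\partial_x\re(u\zeta)+O(A^2/|c|).
\]
Hence $\int_0^1g\,d\xi$ has $\tau$-derivative $O(A^2/|c|)$. It differs from $g(0,\tau)$ by at most $A$, and (2) follows.

For bounded $c$, (3) follows from (1). Let $|c|$ be large. Along the segment from $z'$ to $z$, the Lax system has the matrix
\[
cU+V=i|\lambda|^2\sigma_3+i\bar\lambda Q+O(1).
\]
The matrix $N=-\sigma_3Q/(2\lambda)$ is $O(1/|c|)$ and satisfies $[i|\lambda|^2\sigma_3,N]=-i\bar\lambda Q$. Its derivative along the segment is $O(1)$. The substitution $\varphi=(I+N)\tilde\varphi$ therefore turns $cU+V$ into $i|\lambda|^2\sigma_3+O(1)$. Since $\theta=i|\lambda|^2T$, Gronwall's inequality gives (3).
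\end{proof}

\subsection{Large values of $|\re\lambda|$}

Far from the imaginary axis, the Lax system is diagonalized by its Weyl functions. These are standard objects; see \cite{Klaus,KWXZ} for their recent use with non-decaying data. We need the following uniform bounds.

\begin{lemma}\label{l-weyl}
Let $A_0=2M_0+2$. For $|\re\lambda|\ge A_0$,
\begin{equation}\label{diag}
\Phi(z,z';\lambda)=P(z;\lambda)\,e^{\Theta(z,z';\lambda)\sigma_3}P(z';\lambda)^{-1},
\end{equation}
where $P$ and $\Theta$ are smooth in $z,z'$ and holomorphic in $\lambda$, $\det P=1$, and
\begin{gather}
P_{11},P_{22}=1+O(|\lambda|^{-2}),\qquad P_{12},P_{21}=O(|\lambda|^{-1}),\label{Pest}\\
|\Theta-\theta|\le C\,T(1+|c|)/|\lambda|.\label{Test}
\end{gather}
\end{lemma}

\begin{proof}
The ratio $m=\varphi_2/\varphi_1$ should satisfy
\begin{equation}\label{ric}
m_x=-\bar u-2\lambda m-um^2,\qquad m_t=V_{21}-2V_{11}m-V_{12}m^2 .
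\end{equation}
We integrate the first equation from $-\infty$ if $a>0$, and from $+\infty$ if $a<0$. The contraction principle gives a solution with $|m|\le\frac12$. It is holomorphic in $\lambda$ and smooth in $t$ with values in the bounded functions of $x$.

Since $|\re(\lambda+um)|\ge1$, a bounded solution of $k_x=-2(\lambda+um)k+F$ obeys $\sup|k|\le\sup|F|$. The defect in the second equation of \eqref{ric} is bounded in $x$, and by compatibility it solves this equation with $F=0$. Hence it vanishes. The same estimate, applied to $m_x$ and then to $m_{xx}$, bounds both uniformly in $\lambda$. The first equation of \eqref{ric} and its derivative now give $m,m_x=O(|\lambda|^{-1})$, and then
\[
m=-\bar u/(2\lambda)+O(|\lambda|^{-2}).
\]
Thus $(1,m)^Te^{\Theta_1}$ solves \eqref{lax}, where $\Theta_1(z')=0$ and
\begin{align*}
d\Theta_1&=(\lambda+um)\,dx+(V_{11}+V_{12}m)\,dt\\
&=\bigl(\lambda+O(|\lambda|^{-1})\bigr)dx+\bigl(i\lambda^2+O(|\lambda|^{-1})\bigr)dt .
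\end{align*}
By symmetry there is a second solution $(\tilde m,1)^Te^{-\Theta_2}$, with $\tilde m(\lambda)=-\overline{m(-\bar\lambda)}$ and the same expansion for $d\Theta_2$. Since $\det\Phi=1$, the claim holds with
\[
P=(1-m\tilde m)^{-1/2}\begin{pmatrix}1&\tilde m\\ m&1\end{pmatrix},\qquad \Theta=\tfrac12(\Theta_1+\Theta_2).\qedhere
\]
\end{proof}

\section{Linearized NLS equation at a bounded solution}\label{s3}

The following two theorems are the main results for general $u$.

\begin{theorem}\label{t1}
Let $u$ be a bounded solution and $t>s$. The integrals \eqref{G}, taken from left to right, converge as improper integrals. The solution of \eqref{lin} with $v(\cdot,s)=v_0\in L^1\cap L^2$ is
\begin{equation}\label{rep}
v(x,t)=\int_\R\Bigl[G_1(x,t;y,s)\,v_0(y)+G_2(x,t;y,s)\,\overline{v_0(y)}\Bigr]dy .
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Let $u$ be a bounded solution, with upper mean intensity
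\[
\bar\rho=\limsup_{R\to\infty}\ \sup_{x,t}\ \frac1R\int_x^{x+R}|u(\xi,t)|^2\,d\xi .
\]
Then
\begin{equation}\label{Gbound}
|G_k(z,z')|\le CT^{-1/2}\exp\bigl(C\sqrt T+E(z,z')\bigr).
\end{equation}
Consequently, for every $\varepsilon>0$, solutions of \eqref{lin} satisfy
\[
\|v(t)\|_{L^\infty}\le C_\varepsilon(t-s)^{-1/2}e^{(\bar\rho+\varepsilon)(t-s)}\|v(s)\|_{L^1}.
\]
\end{theorem}

\begin{remark}
For a solution periodic in $x$, $\bar\rho$ is the conserved mean of $|u|^2$. For a solution of finite mass, $\bar\rho=0$, whatever its Lax spectrum. Note also that $G_k(z,z')$ depends only on the values of $u$ and $u_x$ on the segment from $z'$ to $z$.
\end{remark}

\subsection{Deformation of the contour}

By \eqref{diag}, each column $\psi$ of $\Phi$ splits for $|\re\lambda|\ge A_0$ into two solutions of \eqref{lax}, $\psi=\psi^++\psi^-$, which carry the factors $e^{\pm\Theta}$. A quadratic expression $F$ in $\psi$ splits accordingly:
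\[
F=F_+e^{2\Theta}+F_-e^{-2\Theta}+F_0 .
\]
For $F=\Phi_{jk}^2$, \eqref{Pest} gives, with Kronecker symbols,
\begin{equation}\label{Fest}
|F_+-\delta_{j1}\delta_{k1}|+|F_--\delta_{j2}\delta_{k2}|+|F_0|\le C|\lambda|^{-2}.
\end{equation}

Fix $A\ge2A_0$. A \emph{crossing} is a polygonal path $\Gamma$ from $\lambda_-$ to $\lambda_+$, where
\[
\re\lambda_\pm=\pm A,\qquad |\im\lambda_\pm-c/2|<A/2 .
\]
The \emph{straight crossing} is the segment on the line $\im\lambda=c/2$. Let $\mathcal R_\alpha$ be the union of the two rays $\{\lambda_\pm\pm re^{i\alpha}:r\ge0\}$, both oriented from left to right. We define
\begin{equation}\label{I}
I_\Gamma[F]=\int_\Gamma F+\int_{\mathcal R_{\pi/4}}F_+e^{2\Theta}+\int_{\mathcal R_{-\pi/4}}F_-e^{-2\Theta}+\int_{\mathcal R_0}F_0 .
\end{equation}

\begin{lemma}\label{l-cont}
The following holds for every sufficiently large $A$, with constants that may depend on $A$. Suppose that $|F|\le\|\Phi\|^2$ on $\Gamma$, and that $|F_\pm|\le1$ and $|F_0|\le|\re\lambda|^{-2}$ for $|\re\lambda|\ge A$. Then the integrals \eqref{I} converge absolutely, and
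\begin{equation}\label{Ibound}
|I_\Gamma[F]|\le C\bigl(|\Gamma|+T^{-1/2}\bigr)\max_{\lambda\in\Gamma}\|\Phi(z,z';\lambda)\|^2 .
\end{equation}
If $F$ is entire, its improper integral over $\im\lambda=c/2$ exists and equals $I_\Gamma[F]$.
\end{lemma}

\begin{proof}
All the rays lie in the region
\[
\Omega=\{|\re\lambda|\ge A,\ |\im\lambda-c/2|\le|\re\lambda|\},
\]
where $1+|c|\le5|\lambda|$. From \eqref{Test} and Cauchy's estimate on the disc of radius $|\re\lambda|/2$, we obtain
\begin{equation}\label{sector}
|\Theta-\theta|\le CT,\qquad |\partial_\lambda(\Theta-\theta)|\le CT/A\qquad\text{in }\Omega,
\end{equation}
with $C$ independent of $A$. On the ray $\lambda_++re^{i\pi/4}$, formula \eqref{theta} gives
\[
\partial_r\re\theta=-\sqrt2\,T\bigl(A+\im\lambda_+-c/2+\sqrt2\,r\bigr)\le-T\bigl(A/\sqrt2+2r\bigr).
\]
For large $A$, it follows that $\partial_r\re\Theta\le-2Tr$. By \eqref{diag},
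\begin{equation}\label{gauss}
|e^{2\Theta}|\le|e^{2\Theta(\lambda_+)}|\,e^{-2Tr^2}\le C\|\Phi(z,z';\lambda_+)\|^2e^{-2Tr^2}.
\end{equation}
The other three oblique rays are treated in the same way. The integral of $F_0$ is at most $2/A$. This proves \eqref{Ibound}.

For the last claim we apply Cauchy's theorem to each of the three terms in $\Omega$, and to $F$ in the remaining bounded region. The contours are closed by vertical segments on $|\re\lambda|=R$. On the segments used for $e^{\pm2\Theta}$, this factor is at most $e^{CT-4TR|\im\lambda-c/2|}$. The segments used for $F_0$ have length less than $A$. All these contributions are $O(1/R)$.
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

Define the matrix
\[
\mathcal G(z,z')=\frac1{\pi i}\int_{\im\lambda=c/2}\begin{pmatrix}\Phi_{11}^2&\Phi_{12}^2\\-\Phi_{21}^2&-\Phi_{22}^2\end{pmatrix}d\lambda .
\]
It exists by \eqref{Fest} and Lemma~\ref{l-cont}. Its first row is $(G_1,G_2)$, and by the symmetry $\lambda\mapsto-\bar\lambda$ its second row is $(\bar G_2,\bar G_1)$. Estimate \eqref{Ibound} for the straight crossing and Lemma~\ref{l-ray}(1) give \eqref{Gbound}.

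A crossing remains a crossing when $z$ and $z'$ vary slightly. With the contours frozen, each of the four integrands in \eqref{I} is a matrix whose columns solve \eqref{sys} in $z$. The integrals converge locally uniformly. Hence $\mathcal G$ is continuous and solves \eqref{sys} in distributions for $t>s$.

For $u=0$, the Fresnel integral gives the free propagator
\[
\mathcal G^0=\operatorname{diag}(g,\bar g),\qquad g=\frac1{\pi i}\int e^{2\theta}d\lambda=\frac{e^{iX^2/2T}}{\sqrt{2\pi iT}} .
\]
We claim that
\begin{equation}\label{small}
\|\mathcal G-\mathcal G^0\|\le C\Bigl(\sqrt T+\frac1{1+|c|}\Bigr),\qquad 0<T\le1 .
\end{equation}
Use the straight crossing for both kernels. Its contribution is controlled by Lemma~\ref{l-ray}(3). On the corresponding oblique rays, \eqref{sector} gives $|e^{\pm2\Theta}-e^{\pm2\theta}|\le CTe^{-2Tr^2}$, with integral $O(\sqrt T)$. By \eqref{Fest}, all the remaining terms are $O(|\lambda|^{-2})$. Since $1+|c|+r\le C|\lambda|$ on the rays, their integrals are $O((1+|c|)^{-1})$. This proves \eqref{small}.

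Let $v_0\in C_c^\infty(\R)$, and denote the right side of \eqref{rep} by $\tilde v$. It solves \eqref{lin} in distributions for $t>s$. For $x\neq y$, $|c|\to\infty$ as $t\downarrow s$. Thus, by \eqref{Gbound} and \eqref{small}, $\tilde v$ is bounded on finite time intervals and tends pointwise to $v_0$ as $t\downarrow s$. For every Schwartz solution $w$ of \eqref{lin}, the quantity $\im\int(\tilde v-v)\bar w\,dx$ is independent of $t$, and it tends to zero as $t\downarrow s$. Since $w$ can be prescribed at any one time, $\tilde v=v$. Density and \eqref{Gbound} extend \eqref{rep} to $L^1\cap L^2$.

Finally, $h_\tau$ is an average of normalized indicator functions of intervals, and the weight of the intervals of bounded length tends to zero as $\tau\to\infty$. Hence $E\le(\bar\rho+\varepsilon/2)T+C_\varepsilon$, which completes the proof of Theorem~\ref{t2}. \qed

\begin{remark}
Let $v_0\in C_c^\infty$ and let $z$ range over a compact subset of $\{t>s\}$. For large $A$, the single crossing $[-A,A]$ serves for all these points. Taking Riemann sums in \eqref{rep} and \eqref{I}, we see that $v$ is a locally uniform limit of finite sums of solutions $\varphi_1^2-\bar\varphi_2^2$. Unlike the expansion proposed for KMB in \cite{HP}, this representation also uses values of $\lambda$ outside the Lax spectrum.
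\end{remark}

\subsection{Growth of localized solutions}

We now take $s=0$ and $v_0\in C_c^\infty(\R)$. We say that $u$ has \emph{instability rate} $\Lambda\ge0$ if, for all $p\in[1,\infty]$:
\begin{enumerate}
\item[(a)] $\limsup_{t\to\infty}t^{-1}\log\|v(t)\|_{L^p}\le\Lambda$ for every $v_0$;
\item[(b)] when $\Lambda>0$, $\lim_{t\to\infty}t^{-1}\log\|v(t)\|_{L^p}=\Lambda$ for every $v_0$ outside a countable union of proper closed real subspaces.
\end{enumerate}

\begin{lemma}\label{l-p}
Property {\rm(a)} for $p=\infty$ implies property {\rm(a)} for all $p$.
\end{lemma}

\begin{proof}
The function $x^j\partial_x^kv$ solves \eqref{lin} with a forcing that involves only terms of the same type with smaller $2j+k$. By induction, its $L^2$ norm is at most $C_{jk}e^{(M_0^2+1)t}$. For $R\ge1$ and $j\ge2$, this gives
\[
\|v(t)\|_{L^1}\le2R\|v(t)\|_{L^\infty}+C_jR^{1-j}e^{(M_0^2+1)t}.
\]
Take $R=e^{\varepsilon t}$ and $j$ large, and interpolate.
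\end{proof}

A solution of the Lax system need not be bounded in $x$, so the existence of a growing squared solution does not by itself prove that localized data grow. The next result supplies this step. It uses the Wronskian identity behind the classical orthogonality relations \cite{Kaup}.

\begin{proposition}\label{p-low}
Suppose that for $\lambda=\mu$ the Lax system has a nonzero solution with
\[
|\varphi(x,t)|\le e^{-\delta t+o(|x|+t)},\qquad t\ge0,
\]
where $\delta>0$. If $v_0\in C_c^\infty$ and
\[
J(v_0):=\int_\R\bigl(v_0\varphi_2^2+\bar v_0\varphi_1^2\bigr)(y,0)\,dy\ne0,
\]
then $\liminf_{t\to\infty}t^{-1}\log\|v(t)\|_{L^p}\ge2\delta$ for all $p\in[1,\infty]$.
\end{proposition}

\begin{proof}
Let $\psi$ be the $k$-th column of $\Phi(z,z';\lambda)$ and $W=\psi_1\varphi_2-\psi_2\varphi_1$. The Lax system gives $W_x=(\lambda-\mu)(\psi_1\varphi_2+\psi_2\varphi_1)$, so that
\begin{equation}\label{wr}
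\partial_x\frac{W^2}{2(\lambda-\mu)}=\psi_1^2\varphi_2^2-\psi_2^2\varphi_1^2 .
\end{equation}
By polarization, this identity holds separately for the three terms of the splitting. Take $A>2|\re\mu|+2$. When $c/2\neq\im\mu$, define with the straight crossing
\[
H_k(x)=\frac1{2\pi i}\,I_\Gamma\Bigl[\frac{W^2}{\lambda-\mu}\Bigr].
\]
By \eqref{Pest}, $|\psi^+||\psi^-|\le C/|\lambda|$. So the bounds on $F_\pm$ and $F_0$ in Lemma~\ref{l-cont} hold up to the factor $C|\varphi(z)|^2$. The crossing may be deformed as long as it avoids $\mu$. Freezing it and using \eqref{wr}, we find
\[
\partial_xH_k=\mathcal G_{1k}\varphi_2^2+\mathcal G_{2k}\varphi_1^2 .
\]
When $x$ increases through $y+2t\im\mu$, the crossing moves upward through the pole. Then $H_k$ decreases by the residue $W^2|_{\lambda=\mu}$. At $\lambda=\mu$ the Wronskian is constant, so the residue is $\varphi_2(z')^2$ for $k=1$ and $\varphi_1(z')^2$ for $k=2$.

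Let $K>2|\im\mu|+2$ and let $t$ be large. Integrating over $|x|\le Kt$ and then against $(v_0,\bar v_0)$, we obtain
\[
\int_{-Kt}^{Kt}\bigl(v\varphi_2^2+\bar v\varphi_1^2\bigr)dx=J(v_0)+\int_\R\bigl[H_1v_0+H_2\bar v_0\bigr]_{x=-Kt}^{x=Kt}\,dy .
\]
For large $K$, \eqref{Ibound} and Lemma~\ref{l-ray}(2) give
\[
|H_k(\pm Kt)|\le Ce^{\delta t}|\varphi(\pm Kt,t)|^2\to0,
\]
uniformly for $y$ in the support of $v_0$. The left side is at most $e^{-2\delta t+o(t)}\|v(t)\|_{L^p}$ in modulus, and the claim follows.
\end{proof}

The real-linear functional $J$ is not identically zero, as one sees by using both $v_0$ and $iv_0$.

\subsection{Breathers}

As a first illustration, consider a Darboux transformation with parameter $\lambda_0$ and seed $\varphi$; see \cite[Section 2.2]{HP}. In the notation of \eqref{spin}, it reads
\[
\hat u=u+2a\bar\zeta,\qquad |\hat u|^2=|u|^2+2an_x .
\]
It therefore preserves the class of bounded solutions and the value of $\bar\rho$. For $\lambda\ne\lambda_0,-\bar\lambda_0$, it multiplies solutions of the Lax system by a matrix that is bounded together with its inverse.

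For $u=e^{it}$ and $\mu\in(0,1)$, the Lax system has a solution with $|\varphi|=\exp(-\mu\sqrt{1-\mu^2}\,t)$. Let $\mu\to1/\sqrt2$ along a sequence that avoids the Darboux parameters. By Theorem~\ref{t2}, Lemma~\ref{l-p}, and Proposition~\ref{p-low}, every solution obtained from $e^{it}$ by finitely many Darboux transformations has instability rate $1$. This covers AB, KMB, multi-breathers, and rogue waves of every order, however tall they are.

\section{Ergodic wave fields}\label{s4}

Fix the bounds $M_k$. The corresponding bounded solutions form a compact metrizable space for the $C^\infty_{\rm loc}$ topology. The plane acts on it by the shifts $S_zu=u(\cdot+z)$. An \emph{ergodic state} is a probability measure $\nu$ on this space which is invariant and ergodic for this action. The orbit closure of every bounded solution carries one. The intensity of the state is $\rho(\nu)=\int|u(0,0)|^2d\nu$.

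For $e\in\R^2$, subadditivity allows us to define
\begin{equation}\label{ell}
\ell(\lambda,e)=\lim_{r\to\infty}\frac1r\int\log\|\Phi(re,0;\lambda)\|\,d\nu .
\end{equation}
The limit is also the infimum over $r>0$, so $\ell$ is upper semicontinuous in $\lambda$. We write
\[
\gamma(\lambda)=\ell(\lambda,(1,0)),\qquad \delta(\lambda)=\ell(\lambda,(0,1)),\qquad \ell_c(\lambda)=\ell(\lambda,(c,1)).
\]
Both $\gamma$ and $\delta$ vanish on $i\R$.

\begin{theorem}\label{t3}
Let $\nu$ be an ergodic state, and define $\Lambda(\nu)$ by \eqref{rate}.
\begin{enumerate}
\item For $\nu$-almost every $u$, the instability rate of $u$ is $\Lambda(\nu)$.
\item We have $\Lambda(\nu)\le\rho(\nu)$. Equality holds if and only if almost every $u$ is a plane wave $\alpha e^{i(kx-\omega t)}$, where $\alpha=0$ is allowed.
\end{enumerate}
\end{theorem}

The theorem is proved in the next three subsections.

\subsection{Lyapunov exponents of the Lax system}

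We use Wiener's ergodic theorem \cite{Wie} in the following form. If $F$ is bounded and measurable, then for almost every $u$,
\begin{equation}\label{erg}
\lim_{R\to\infty}\frac1{|R\Pi|}\int_{R\Pi}F(S_zu)\,dz=\int F\,d\nu
\end{equation}
for all bounded Borel sets $\Pi$ of positive area. General sets follow from rational rectangles with a corner at the origin by inclusion--exclusion and approximation. By separability, almost every $u$ satisfies \eqref{erg} for all continuous $F$ simultaneously.

The next lemma is a form of the Oseledets theorem for commuting flows.

\begin{lemma}\label{l-os}
For each $\lambda$ there is a linear function $\chi$ on $\R^2$ such that $\ell(\lambda,e)=|\chi(e)|$. If $\chi\ne0$, then for almost every $u$ the Lax system has solutions with
\[
\log|\varphi^\pm(z)|=\pm\chi(z)+o(|z|).
\]
\end{lemma}

\begin{proof}
We may assume that $\ell(\lambda,e)>0$ for some $e$. A bounded displacement changes $|\varphi|$ by a bounded factor. Hence the pointwise exponent in the direction $e$ is invariant under all shifts, and equals $\ell(\lambda,e)$ almost everywhere. By the Oseledets theorem \cite{Ose}, there are independent solutions $\varphi^\pm$, unique up to scalars, which decay along $re$ as $r\to\mp\infty$.

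This characterization is invariant under all shifts. Thus $\nabla\log|\varphi^\pm(z)|$ is a bounded measurable function of $S_zu$. By \eqref{erg}, the uniformly Lipschitz functions $R^{-1}\log|\varphi^\pm(Rz)|$ converge locally uniformly to linear functions $\chi^\pm$ that do not depend on $u$. The Wronskian is a nonzero constant, so $\chi^++\chi^-\ge0$ on $\R^2$. Therefore $\chi^-=-\chi^+$. Finally, $\|\Phi(z,0;\lambda)\|$ is comparable to $\max_\pm|\varphi^\pm(z)|$.
\end{proof}

It follows that $\ell_c(\lambda)$ is convex in $c$. Its infimum is $0$ if $\gamma(\lambda)>0$, and $\delta(\lambda)$ if $\gamma(\lambda)=0$. Hence
\begin{equation}\label{minimax}
\Lambda(\nu)=2\sup_{\lambda}\,\inf_{c}\,\ell_c(\lambda).
\end{equation}

We also need upper bounds that are uniform in $\lambda$. The argument follows the ideas of \cite{CrS,Fur}.

\begin{lemma}\label{l-unif}
Let $u$ satisfy \eqref{erg} for all continuous $F$. Suppose that $\ell_c<\sigma/2$ on a compact set $\Gamma$. Then there is $\eta>0$ such that
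\[
\|\Phi(x,t;y,0;\lambda)\|^2\le e^{\sigma t}
\]
for all $\lambda\in\Gamma$, all large $t$, and $|x-ct|+|y|\le\eta t$.
\end{lemma}

\begin{proof}
Put $e=(c,1)$. By \eqref{ell} and continuity, each point of $\Gamma$ is the center of a closed disc $D$ such that, for some $r>0$, the continuous function
\[
F(u)=r^{-1}\max_{\lambda\in D}\log\|\Phi(re,0;\lambda)\|
\]
has mean less than $\sigma/2$. By compactness, it suffices to treat one such disc. Cut a ray into steps of duration $r$ and average over the position of the first cut. This gives
\[
\log\|\Phi(z_0+te,z_0;\lambda)\|\le\int_0^tF(S_{z_0+\tau e}u)\,d\tau+C,\qquad\lambda\in D .
\]
Now average over $z_0=(y_0,0)$ with $0\le y_0\le\eta t$. Moving the endpoints horizontally to $(x,t)$ and $(y,0)$ changes the left side by at most $C\eta t$, since $|f_x|\le|a|$. By \eqref{erg} for a parallelogram, the averaged right side is $t\int F\,d\nu+o(t)$. It remains to take $\eta$ small.
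\end{proof}

\subsection{The instability rate}

Fix $\sigma>\Lambda(\nu)$, and call a velocity $c$ \emph{good} for $\lambda$ if $\ell_c(\lambda)<\sigma/2$. By \eqref{minimax} and convexity, the good velocities of each $\lambda$ form a nonempty interval. We have to exchange the roles of $\lambda$ and $c$, and find for each $c$ a whole crossing on which $c$ is good.

On the lines $|\re\lambda|=A$, \eqref{diag} and \eqref{Test} give
\[
\ell_c(\lambda)\ge A|c-2b|-C\frac{1+|c|}{|\lambda|}\ge(A-C)|c-2b|-3C,
\]
with $C$ independent of $A$. We fix $A$ so large that Lemma~\ref{l-cont} applies and that good velocities on these lines satisfy $|c-2b|<1$.

Next we choose $K$ so that the constant in Lemma~\ref{l-ray}(2) satisfies $CA^2/K<\sigma/2$. The straight crossing then gives
\begin{equation}\label{Gup}
|G_k(x,t;y,0)|\le Ce^{\sigma t},\qquad t\ge1,
\end{equation}
whenever $|x-y|\ge Kt$. Consider the rectangle $\mathcal Q=\{|a|\le A,\ |b|\le K/2\}$. By the same lemma, $K$ is good on its top side and $-K$ is good on its bottom side.

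Let $|c|\le K$, and define
\begin{align*}
B_+&=\{\lambda\in\mathcal Q:\ \text{no }c'\le c\text{ is good for }\lambda\},\\
B_-&=\{\lambda\in\mathcal Q:\ \text{no }c'\ge c\text{ is good for }\lambda\}.
\end{align*}
These sets are closed by upper semicontinuity. They are disjoint because each $\lambda$ has a good velocity. By convexity, $c$ is good on $\mathcal Q\setminus(B_+\cup B_-)$. The top side misses $B_-$ and the bottom side misses $B_+$. Hence
\[
B_+\cup\{\text{top side}\}\qquad\text{and}\qquad B_-\cup\{\text{bottom side}\}
\]
are disjoint compact sets.

Divide $\mathcal Q$ into closed rectangular cells so small that no cell meets both sets. Take the union of the cells that meet the first one. Its boundary relative to $\mathcal Q$ avoids both sets and separates the top side from the bottom side. It therefore contains a polygonal path $\Gamma$ joining the two vertical sides. The velocity $c$ is good on $\Gamma$. By the choice of $A$, $\Gamma$ is a crossing for all velocities near $c$.

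Lemmas~\ref{l-cont} and \ref{l-unif} now give \eqref{Gup} for large $t$, bounded $y$, and $(x-y)/t$ in a neighborhood of $c$. Finitely many such neighborhoods cover $[-K,K]$. So \eqref{Gup} holds for large $t$, uniformly for $x\in\R$ and bounded $y$. Theorem~\ref{t1} and Lemma~\ref{l-p} give property (a).

If $\Lambda(\nu)>0$, choose $\mu_j$ with $\gamma(\mu_j)=0$ and $0<2\delta(\mu_j)\to\Lambda(\nu)$. By Lemma~\ref{l-os}, for almost every $u$ and every $j$ there is a solution with $\log|\varphi|=-\delta(\mu_j)t+o(|z|)$. Proposition~\ref{p-low} gives property (b). This proves part (1).

\subsection{The largest possible rate}

Let $\gamma(\lambda)=0<\delta(\lambda)$, and take the solution in Lemma~\ref{l-os} with $f=\delta(\lambda)t+o(|z|)$. Its functions $n$ and $\zeta$ are measurable functions of $S_zu$. We average \eqref{heat} over large squares. Since $f_x$ is bounded, \eqref{erg} gives
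\begin{equation}\label{defect}
2\delta(\lambda)=\rho(\nu)-\int\bigl|u+(1+i)a\bar\zeta\bigr|^2(0,0)\,d\nu .
\end{equation}
Hence $\Lambda(\nu)\le\rho(\nu)$.

Suppose that $\Lambda(\nu)=\rho(\nu)>0$. The function $\inf_c\ell_c$ is upper semicontinuous. It vanishes for large $|a|$, where $\gamma>0$ by Lemma~\ref{l-weyl}. For bounded $a$, it tends to zero as $|b|\to\infty$ by Lemma~\ref{l-ray}(2). Therefore the supremum in \eqref{minimax} is attained.

At a maximizer, \eqref{defect}, invariance, and continuity give $u\equiv-(1+i)a\bar\zeta$ almost surely. In particular $a\neq0$, and \eqref{spin} gives $n_x=0$. Since $f_x=an$ and $f=o(|x|)$ for fixed $t$, we get $n=0$. Then $|\zeta|=1$ and $\zeta_x=-2ib\zeta$. Thus $|u|$ is constant and $u_x=2ibu$, so $u$ is a plane wave.

Conversely, $\Lambda=\rho=1$ for $u=e^{it}$. The other nonzero plane waves are obtained by scaling, phase rotation, and Galilean boosts, and the case $\rho=0$ is trivial. \qed

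\subsection{Double-periodic waves}

Suppose that $u(x+L,t)=e^{i\alpha}u(x,t)$ and $u(x,t+T_0)=e^{i\beta}u(x,t)$. Let $r_1(\lambda)$ and $r_2(\lambda)$ be the spectral radii of the monodromy matrices
\[
e^{-i\alpha\sigma_3/2}\Phi(L,0;0,0;\lambda),\qquad e^{-i\beta\sigma_3/2}\Phi(0,T_0;0,0;\lambda).
\]
The orbit closure of $u$ consists of shifts of $u$ multiplied by constant phases. The almost sure properties used above are preserved by these operations. Hence $u$ itself has instability rate
\[
\Lambda=\frac2{T_0}\sup\{\log r_2(\lambda):\ r_1(\lambda)=1\}.
\]
The set $\{r_1=1\}$ is the Lax spectrum. This proves that the Floquet procedure of \cite{Pel} gives the true growth rate of localized perturbations.

\section{A soliton gas without exponential instability}\label{s5}

The following theorem shows that positive intensity does not force exponential instability.

\begin{theorem}\label{t4}
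There is an ergodic state with $\rho(\nu)>0$ and $\Lambda(\nu)=0$.
\end{theorem}

The state is a row of standing solitons at a large spacing $L$. Their eigenvalues are
\[
\kappa_n=1+\{n\alpha\},\qquad n\in\mathbb Z,\qquad\alpha=\tfrac12(\sqrt5-1),
\]
where the braces denote the fractional part. Put $x_k=(k+\frac12)L$ and $\Sigma=[-2,-1]\cup[1,2]$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{l-gas}
For every large $L$ there is a bounded solution such that, for $\lambda\notin\Sigma$ and $j\le k$,
\begin{multline}\label{gasphi}
\log\|\Phi(x_k,t;x_j,s;\lambda)\|\\
=\biggl|a(x_k-x_j)-2ab(t-s)-\sum_{j<m\le k}\log\Bigl|\frac{\lambda+\kappa_m}{\lambda-\kappa_m}\Bigr|\biggr|+O(1),
\end{multline}
uniformly in $j,k,s,t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t4}]
Let $\nu$ be any ergodic state on the orbit closure of this solution. Long blocks of the sequence $\kappa_m$ are equidistributed in $[1,2]$, uniformly in their position. So \eqref{gasphi} gives, for $\lambda\notin\Sigma$,
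\[
\gamma(\lambda)=\biggl|a-\frac1L\int_1^2\log\Bigl|\frac{\lambda+\kappa}{\lambda-\kappa}\Bigr|d\kappa\biggr|,\qquad\delta(\lambda)=2|ab| .
\]
For $a>0$, the integrand is positive and at most $\frac12\log(1+8a(a-\kappa)^{-2})$. The integral is at most $16a$ if $a\le\frac12$, and at most $\pi\sqrt{8a}\le16a$ if $a\ge\frac12$. The case $a<0$ is symmetric. For $L>16$, the zeros of $\gamma$ therefore lie in $i\R\cup\Sigma$.

On $i\R$ we have $\delta=0$. The function $\delta$ is subharmonic, because \eqref{ell} along $r=2^j$ is a decreasing limit of subharmonic functions; compare \cite{CrS}. Its means over small circles centered on $\Sigma$ tend to zero, so $\delta=0$ on $\Sigma$ too. Hence $\Lambda(\nu)=0$. Finally, $\gamma(3)\ne3$, so $\nu$ is not concentrated on $u=0$, and $\rho(\nu)>0$.
\end{proof}

\section{Conclusion}\label{s6}

The linearized NLS equation at any bounded solution is solved by one integral of squared solutions of the Lax system. The freedom to deform this integral determines the instability rate of breathers, of double-periodic waves, and of all ergodic states. At a given intensity, the plane wave is the most unstable state, while a dilute soliton gas can have no exponential instability at all.

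The results concern the linearized equation and uniformly bounded fields. Random fields with unbounded amplitude, such as those expected in developed integrable turbulence, are not covered. Formula \eqref{G} is local, which suggests that \eqref{rate} persists under moment conditions. It also remains open whether perturbations of the gas in Theorem~\ref{t4} grow only polynomially, and in what sense this gas is nonlinearly stable.

\appendix

\section{Construction of the soliton gas}\label{app}

We prove Lemma~\ref{l-gas} by estimating multi-solitons uniformly in their number. The exchange of poles between the two columns is a standard device for Riemann--Hilbert problems; see \cite{DKKZ}.

Our choice of $\alpha$ gives
\begin{equation}\label{dio}
|\kappa_n-\kappa_m|\ge\frac1{3|n-m|},\qquad n\ne m .
\end{equation}
Put $E_{nm}=(\kappa_n+\kappa_m)/|\kappa_n-\kappa_m|$. Let $m$ run over the $j$ integers that immediately follow, or immediately precede, $n$. These points $\kappa_m$, together with $\kappa_n$, are $1/(3j)$-separated. The $i$-th nearest to $\kappa_n$ is thus at distance at least $i/(6j)$, and
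\begin{equation}\label{prod}
\prod_mE_{nm}\le\frac{(24j)^j}{j!}\le(24e)^j .
\end{equation}

From now on $|n|,|m|\le N$. Apply to $u=0$ the Darboux transformations with eigenvalues $\kappa_n$ and seeds $(e^{\vartheta_n},\beta_ne^{-\vartheta_n})^T$, where
\[
\vartheta_n=\kappa_nx+i\kappa_n^2t,\qquad\beta_n=e^{2\kappa_nnL}\prod_{m>n}E_{nm}\prod_{m<n}E_{nm}^{-1}.
\]
The result is a smooth solution $u_N$ and a monic matrix polynomial $D(x,t;\lambda)$ with $\det D=\prod(\lambda^2-\kappa_n^2)$. The matrix $De^{(\lambda x+i\lambda^2t)\sigma_3}$ solves the Lax system for $u_N$, and
\begin{equation}\label{ker}
D(\kappa_n)\begin{pmatrix}e^{\vartheta_n}\\ \beta_ne^{-\vartheta_n}\end{pmatrix}=0,\qquad
D(-\kappa_n)\begin{pmatrix}-\beta_ne^{-\bar\vartheta_n}\\ e^{\bar\vartheta_n}\end{pmatrix}=0 .
\end{equation}

Fix $k\in\mathbb Z$. Let $\epsilon_n=1$ for $n\le k$ and $\epsilon_n=-1$ for $n>k$, and put $\xi_n=\epsilon_n\kappa_n$. Define
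\[
Y_k=D\operatorname{diag}(p_k^{-1},q_k^{-1}),\qquad p_k=\prod(\lambda-\xi_n),\qquad q_k=\prod(\lambda+\xi_n).
\]
Then $\det Y_k=1$ and $Y_k\to I$ as $\lambda\to\infty$. By \eqref{ker}, the columns of $Y_k$ satisfy
\begin{equation}\label{poles}
\begin{aligned}
Y^{(1)}(\lambda)&=\begin{pmatrix}1\\0\end{pmatrix}+\sum_m\frac{r_mY^{(2)}(\xi_m)}{\lambda-\xi_m},\\
Y^{(2)}(\lambda)&=\begin{pmatrix}0\\1\end{pmatrix}+\sum_m\frac{\tilde r_mY^{(1)}(-\xi_m)}{\lambda+\xi_m},
\end{aligned}
\end{equation}
where
\[
|r_n|=|\tilde r_n|=2\kappa_n\Bigl(\beta_ne^{-2\kappa_nx}\prod_{m\ne n}E_{nm}^{\epsilon_m}\Bigr)^{\epsilon_n}.
\]
Let $j_n=k-n$ for $n\le k$, and $j_n=n-k-1$ for $n>k$. By the choice of $\beta_n$, all the factors $E_{nm}$ cancel, except for $E_{nm}^2$ with $n<m\le k$ or $k<m<n$. At $x=x_k$, \eqref{prod} gives
\[
|r_n|\le4e^{-(2j_n+1)L}(24e)^{2j_n}.
\]
For large $L$, it follows that $3\sum|r_n|(j_n+1)^2\le\frac12$, uniformly in $N,k,t$. By \eqref{dio},
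\[
|\xi_n+\xi_m|^{-1}\le3(j_n+1)(j_m+1).
\]
Let $Z$ be the largest of the numbers $|Y^{(2)}(\xi_n)|/(j_n+1)$ and $|Y^{(1)}(-\xi_n)|/(j_n+1)$. Evaluating \eqref{poles} at $\mp\xi_n$ gives $Z\le1+Z/2$. Hence $Z\le2$ and
\begin{equation}\label{Ybound}
\|Y_k(x_k,t;\lambda)^{\pm1}\|\le1+\frac C{\operatorname{dist}(\lambda,\Sigma)} .
\end{equation}

For $|x-x_k|\le L/2$, we have
\[
Y_k(x,t;\lambda)=\Phi(x,t;x_k,t;\lambda)\,Y_k(x_k,t;\lambda)\,e^{-\lambda(x-x_k)\sigma_3}.
\]
The bound $|f_x|\le|a|$ does not involve $u_N$, so $\|Y_k\|\le Ce^{3L}$ on the circle $|\lambda|=3$. The Lax system gives
\[
\partial_xY_k=\lambda[\sigma_3,Y_k]+QY_k,\qquad u_N=-\frac1{\pi i}\oint_{|\lambda|=3}(Y_k)_{12}\,d\lambda .
\]
By induction, every $x$-derivative of $u_N$ is bounded on $\R^2$ uniformly in $N$. A subsequence therefore converges in $C^\infty_{\rm loc}$ to a bounded solution.

Finally, the transfer matrix of $u_N$ from $(x_j,s)$ to $(x_k,t)$ is
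\[
Y_k(x_k,t)\operatorname{diag}\Bigl(\frac{p_k}{p_j}e^{\theta},\frac{q_k}{q_j}e^{-\theta}\Bigr)Y_j(x_j,s)^{-1},
\]
where $\theta=\lambda(x_k-x_j)+i\lambda^2(t-s)$. For $N\ge|j|,|k|$,
\[
\frac{p_k}{p_j}=\frac{q_j}{q_k}=\prod_{j<m\le k}\frac{\lambda-\kappa_m}{\lambda+\kappa_m}.
\]
Together with \eqref{Ybound}, this gives \eqref{gasphi} with an error independent of $N$. The estimate passes to the limit. \qed

\end{document}
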